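\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\PT}{\Pi_{\triangle}}
\newcommand{\fen}{\operatorname{fen}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{opt}}

\title{Learning Bayesian Networks Beyond Trees:\\ A Complexity Dichotomy for Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which cycles may be allowed in the moralized graph before learning an optimal Bayesian network becomes intractable. We show that a maximum-likelihood network whose moralized graph is a cactus can be computed in polynomial time. This extends the result of Chow and Liu (1968) from trees to networks with linearly many disjoint cycles. We then prove a dichotomy. For every proper minor-closed graph class with 2-connected forbidden minors, maximum-likelihood learning takes polynomial time if the class excludes the diamond $K_4-e$, and it is NP-hard otherwise. The hardness persists when the learner may return a network of any constant treewidth. Finally, for arbitrary local scores, we show that an optimal network whose moralized graph has a feedback edge set of size at most $k$ can be computed in $n^{\Oh(k)}\cdot|I|^{\Oh(1)}$ time, where $|I|$ is the input size. This answers a question of Gr\"uttemeier and Komusiewicz.
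\end{abstract}

\section{Introduction}

A Bayesian network describes the joint distribution of a set $N$ of $n$ random variables by a directed acyclic graph (DAG) on $N$ and one conditional distribution per vertex. In \textsc{Bayesian Network Structure Learning} (BNSL), the task is to find a DAG that fits observed data best. The fit is a sum of local scores, and the most basic score is the log-likelihood of the data.

Inference in a Bayesian network is NP-hard in general, but it is efficient when the moralized graph has small treewidth~\cite{KF09}. This motivates searching only among networks whose moralized graph lies in a sparse graph class $\Pi$. For forests, Chow and Liu~\cite{CL68} solved this problem in polynomial time. We want to know how far $\Pi$ can be enlarged.

\paragraph{Known Results.}
Most known answers are negative. Maximizing the likelihood is NP-hard for polytrees with at most two parents per vertex~\cite{D99}, for paths~\cite{M01}, and for Markov networks of treewidth two~\cite{S03}. BNSL is NP-hard for every treewidth bound of at least two~\cite{KP13}. Recent work on polytrees therefore considers exponential-time and approximation algorithms~\cite{HSS26}.

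The positive answers concern networks at constant distance from a forest. For constant $k$, polynomial time suffices when the moralized graph has vertex cover number~\cite{KP15} or dissociation number~\cite{GK22} at most $k$. It also suffices for polytrees that are $k$ arc deletions away from a branching~\cite{GKLOS15}. For the likelihood, one can run the Chow--Liu algorithm after conditioning on a few variables~\cite{FGG97,LW13}. In all these cases, the moralized graph has a bounded number of vertex-disjoint cycles.

Gr\"uttemeier and Komusiewicz~\cite{GK22} studied such constraints systematically. They showed that BNSL is W[1]-hard when parameterized by the feedback edge number $k$ of the moralized graph, and they asked whether it can be solved in polynomial time for constant $k$.

\paragraph{Our Results.}
Table~\ref{tab} gives an overview. First, we show that a maximum-likelihood network whose moralized graph is a cactus can be computed in polynomial time. We are not aware of an earlier exact polynomial-time algorithm for a sparsity constraint that permits arbitrarily many disjoint cycles. The gain can be large. If the variables form independent triples of bits, each uniform subject to a parity constraint, then no tree improves on the empty network, whereas a cactus represents the distribution exactly.

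The algorithm uses weighted linear matroid parity~\cite{IK22}. The link between triangular cacti and matroid parity is due to Lov\'asz~\cite{L80}; our contribution is that it solves the learning problem. The algorithm extends to $k$ additional vertices with arbitrary neighborhoods. It also finds optimal decomposable cactus networks for scores such as BIC and BDeu.

Second, we show that the smallest graph that is not a cactus, the diamond, already causes hardness. It is NP-hard to match the best network built from diamonds, even with a network of much larger constant treewidth. This gives our main result, a dichotomy for all minor-closed classes with 2-connected forbidden minors (Theorem~\ref{thm:dichotomy}). Such classes include forests, cacti, outerplanar graphs, planar graphs, and the graphs of treewidth at most $\omega$ for each $\omega\ge1$.

Finally, we answer the question on feedback edge sets positively. The same algorithm finds an optimal DAG among those that are $k$ arc deletions away from a branching, without the polytree restriction of Gaspers et al.~\cite{GKLOS15}.

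\begin{table}[t]
\centering
\caption{An overview of our results. The last row allows arbitrary local scores; the corresponding problem is W[1]-hard for $k$~\cite{GK22}.}\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
\textbf{Moralized graph} & \textbf{Scores} & \textbf{Complexity}\\
\midrule
Cactus & likelihood & P (Cor~\ref{cor:cactus})\\
Cactus, decomposable network & symmetric & P (Prop~\ref{prop:parity})\\
Triangular cactus plus $k$ vertices & likelihood & XP (Thm~\ref{thm:apex})\\
Proper addable class with the diamond & likelihood & NP-h (Thm~\ref{thm:dichotomy})\\
Forest plus $k$ edges & arbitrary & XP (Thm~\ref{thm:fes})\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Notation}

We write $P_v$ for the parent set of a vertex $v$ in a DAG $D=(N,A)$. The \emph{skeleton} $\Sk(D)$ is the underlying undirected graph. The \emph{moralized graph} $\Mo(D)$ is obtained from $\Sk(D)$ by making every parent set a clique. We call $D$ \emph{decomposable} if $\Mo(D)=\Sk(D)$.

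The \emph{feedback edge number} $\fen(G)$ of a multigraph $G$ is the least number of edge deletions that turn $G$ into a forest. It equals $|E(G)|-|V(G)|$ plus the number of connected components. Following~\cite{GK22}, we let $\Pi+kv$ consist of the graphs that lie in $\Pi$ after at most $k$ vertex deletions.

The \emph{diamond} is $K_4$ minus an edge. A \emph{cactus} is a graph, not necessarily connected, in which every edge lies on at most one cycle. Equivalently, it has no diamond minor. A cactus is \emph{triangular} if all its cycles are triangles, and $\PT$ is the class of triangular cacti.

A graph class is \emph{proper} if it is not the class of all graphs. It is \emph{addable} if it is minor-closed and all its minimal forbidden minors are 2-connected. An addable class contains all forests, and it contains a graph if and only if it contains all blocks of this graph.

\subsection{Bayesian Network Structure Learning}

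\paragraph{Problem Definitions.}
Given local scores $f_v$, the \emph{score} of $D$ is $\sum_{v\in N}f_v(P_v)$. We call the local scores \emph{symmetric} if there is a set function $g$ with $g(\emptyset)=0$ such that
\[
f_v(P)=g(P\cup\{v\})-g(P).
\]
The AIC, BIC, and BDeu scores have this form.

Consider a data set with $\mu$ rows and one categorical column per vertex. Let $H(X)$ be the empirical entropy of the columns in $X$, with natural logarithms. The \emph{log-likelihood} $\ell(D)$ is the symmetric score given by $g(X)=-\mu H(X)$. It equals the maximum of $\sum_{\text{rows }x}\ln p(x)$ over all distributions $p$ that \emph{factorize along $D$}, that is, over all products $p(x)=\prod_v q_v(x_v\mid x_{P_v})$ of conditional distributions~\cite{KF09}. Let $\opt(\Pi)$ be the largest value of $\ell(D)$ with $\Mo(D)\in\Pi$.

\begin{quote}
\textsc{$\Pi$-Likelihood BNSL}\\
\textbf{Input}: A data set with column set $N$ and a rational number $\varepsilon>0$.\\
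\textbf{Task}: Find a DAG $D$ on $N$ with $\Mo(D)\in\Pi$ and $\ell(D)\ge\opt(\Pi)-\varepsilon$.
\end{quote}

We also study the optimization version of the following problem from~\cite{GK22}, where $\Pi_F$ denotes the forests.

\begin{quote}
\textsc{$(\Pi_F+e)$-Moral BNSL}\\
\textbf{Input}: A vertex set $N$, nonnegative integer local scores, and an integer $k$.\\
\textbf{Task}: Find a DAG $D$ on $N$ of maximum score subject to $\fen(\Mo(D))\le k$.
\end{quote}

\paragraph{Input Representation.}
Numbers are given in binary, and $|I|$ denotes the input size. The tolerance $\varepsilon$ is needed only because logarithms must be rounded; running times are polynomial in $\log(1/\varepsilon)$. In the second problem, the input lists the parent sets with nonzero score. An \emph{XP-time algorithm} is one whose running time is polynomial for every constant $k$.

\paragraph{Basic Observations.}
A DAG \emph{covers} a set $T$ if $T\subseteq P_v\cup\{v\}$ for some $v\in T$. This vertex is unique, as it is the last vertex of $T$ in every topological ordering. Every covered set is a clique of the moralized graph. For symmetric scores, let
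\[
w(T):=\sum_{X\subseteq T}(-1)^{|T\setminus X|}g(X).
\]
For the likelihood, these are the clique weights used by Srebro~\cite{S03}. The next two lemmas are standard.

\begin{lemma}\label{lem:weights}
For symmetric scores, the score of a decomposable DAG $D$ is the sum of $w(T)$ over all nonempty cliques $T$ of $\Sk(D)$.
\end{lemma}

\begin{proof}
M\"obius inversion gives $g(X)=\sum_{T\subseteq X}w(T)$. Hence, $f_v(P_v)$ is the sum of $w(T)$ over all $T$ with $v\in T\subseteq P_v\cup\{v\}$, and the score is the total weight of the covered sets. Each covered set is a clique of $\Mo(D)=\Sk(D)$. Conversely, each nonempty clique of $\Sk(D)$ is covered through its last vertex.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $D'$ is decomposable and $\Mo(D)$ is a subgraph of $\Sk(D')$, then $\ell(D)\le\ell(D')$.
\end{lemma}

\begin{proof}
A distribution $p$ that factorizes along $D$ is a product of nonnegative functions on cliques of $\Sk(D')$. We show by induction on $n$ that every such product distribution factorizes along $D'$.

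Let $v$ be a sink of $D'$ with parent set $P$. The factors that involve $v$ multiply to a function $\varphi(x_v,x_P)$. Let $\psi(x_P):=\sum_{x_v}\varphi(x_v,x_P)$. Then $\varphi=\psi\cdot q_v$ for a conditional distribution $q_v$, chosen arbitrarily where $\psi=0$. The marginal of $p$ on $N\setminus\{v\}$ is the product of $\psi$ and the other factors. Since $P$ is a clique and $D'-v$ is decomposable, this marginal factorizes along $D'-v$.
\end{proof}

\section{BNSL with Cactus Constraints}

A cactus may contain long cycles, but moralization largely rules them out.

\begin{lemma}\label{lem:long}
If $\Mo(D)-S$ is a cactus, then it has at most $|S|$ cycles of length at least four. In particular, a moralized graph that is a cactus is triangular.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle. No edge of $C$ lies in a triangle of $\Mo(D)-S$. If all edges of $C$ belonged to $\Sk(D)$, then the topologically last vertex of $C$ would form a triangle with its two neighbors on $C$. Hence, some edge $e$ of $C$ joins two parents of a vertex $s$. As $e$ lies in no triangle of $\Mo(D)-S$, we have $s\in S$ and $P_s\setminus S=e$. Thus, $s$ determines $e$, and $e$ determines $C$.
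\end{proof}

Conversely, every triangular cactus $G$ is the skeleton of a decomposable DAG $D_G$. To obtain it, order each component by breadth-first search and orient all edges forward. The parents of a vertex then lie in one block of $G$, and this block is a clique.

\subsection{Finding an Optimal Triangular Cactus}

Consider a matrix over $\mathrm{GF}(2)$ of full row rank whose columns are partitioned into pairs, called \emph{lines}. A \emph{parity base} is a set of lines whose columns form a basis. Iwata and Kobayashi~\cite{IK22} proved that, for integer weights on the lines, a parity base of minimum weight can be found in polynomial time if one exists. By negating the weights, we may maximize instead.

\begin{proposition}\label{prop:parity}
Suppose that the scores are symmetric and that integer values $g(X)$ are given for all $|X|\le3$. Then, a DAG of maximum score among the decomposable DAGs whose skeleton is a cactus can be computed in polynomial time.
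\end{proposition}

\begin{proof}
For a set $B\subseteq N$ of size two or three, let $W(B):=\sum_{T\subseteq B,\,|T|\ge2}w(T)$. In a triangular cactus, every clique of size at least two lies in exactly one block. By Lemmas~\ref{lem:weights} and~\ref{lem:long}, it thus suffices to find a triangular cactus that maximizes the sum of $W(B)$ over its blocks. Here, we do not count isolated vertices as blocks.

\textit{Construction.} We use a unit vector $e_v$ for every vertex $v$ and a unit vector $e_B$ for every two-element set $B$. If necessary, we add one coordinate to make the dimension even. There are three kinds of lines:
\begin{itemize}
\item for each $B=\{a,b,c\}$, a line $(e_a+e_b,\ e_a+e_c)$ of weight $W(B)$, with $a\in B$ fixed arbitrarily,
\item for each $B=\{a,b\}$, a line $(e_a+e_b,\ e_B)$ of weight $W(B)$, and
\item for each pair of distinct unit vectors, a \emph{filler} line of weight $0$ consisting of this pair.
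\end{itemize}

\textit{Correctness.} A linearly independent set of lines extends to a basis by an even number of unit vectors, and hence by filler lines. Therefore, a parity base of maximum weight yields a linearly independent set of non-filler lines of maximum weight.

We read a column $e_a+e_b$ as the edge $\{a,b\}$, so the line of $B$ provides a spanning tree of $B$. The lines of a family $\mathcal{B}$ are linearly independent if and only if these trees are edge-disjoint and their union is a forest. We show that this holds if and only if $\mathcal{B}$ is the family of blocks of a triangular cactus.

$(\Leftarrow)$ Deleting one edge from each triangle of a triangular cactus leaves a forest.

$(\Rightarrow)$ Start with the edgeless graph and turn the members of $\mathcal{B}$ into cliques, one at a time. The components always agree with those of the spanning trees inserted so far. Hence, the vertices of the next member lie in distinct components. It thus becomes a block, and all previous blocks are preserved.
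\end{proof}

\subsection{An XP-time Algorithm for $(\PT+kv)$-Likelihood BNSL}

For the likelihood, Lemma~\ref{lem:monotone} allows us to drop the restriction to decomposable networks. We handle the $k$ additional vertices by conditioning on them, as was done for forests in~\cite{FGG97,LW13}.

\begin{theorem}\label{thm:apex}
\textsc{$(\PT+kv)$-Likelihood BNSL} can be solved in $n^k\cdot|I|^{\Oh(1)}$ time.
\end{theorem}

\begin{proof}
We may assume $k\le n$. Let $S\subseteq N$ have size $k$, and let $G$ be a triangular cactus on $N\setminus S$. The DAG $D_{S,G}$ consists of an acyclic tournament on $S$, the DAG $D_G$, and all arcs from $S$ to $N\setminus S$. It is decomposable, and its skeleton lies in $\PT+kv$. For symmetric scores, its score is $g(S)$ plus the score of $D_G$ under the set function $g_S(X):=g(X\cup S)-g(S)$.

\textit{Algorithm.} Whenever a value $g(X)$ with $X\neq\emptyset$ is needed, replace it by a fixed integer multiple of $\varepsilon/(4n)$ at distance at most $\varepsilon/(4n)$. For each $S$, scale the rounded function $g_S$ to integers and apply Proposition~\ref{prop:parity}. Return the best resulting DAG $D_{S,G}$.

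\textit{Running Time.} There are at most $n^k$ choices of $S$. For each, we compute $\Oh(n^3)$ entropies and apply Proposition~\ref{prop:parity} once.

\textit{Correctness.} Let $D$ be optimal. Since $\PT$ is closed under vertex deletion, there is a set $S$ of size exactly $k$ with $G:=\Mo(D)-S\in\PT$. Then $\Mo(D)$ is a subgraph of $\Sk(D_{S,G})$, so $\ell(D)\le\ell(D_{S,G})$ by Lemma~\ref{lem:monotone}. Rounding changes the score of each DAG by at most $\varepsilon/2$. Hence, the returned DAG has log-likelihood at least $\ell(D)-\varepsilon$.
\end{proof}

Setting $k=0$ and applying Lemma~\ref{lem:long} gives the following.

\begin{corollary}\label{cor:cactus}
If $\Pi$ consists of cacti and contains $\PT$, then \textsc{$\Pi$-Likelihood BNSL} can be solved in polynomial time.
\end{corollary}

If the output may leave $\Pi$ and only needs to have bounded treewidth, we can handle many more classes.

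\begin{corollary}\label{cor:improper}
Let $\Pi$ be minor-closed and exclude some disjoint union of diamonds. Then, in polynomial time, one can compute a DAG $D$ with $\ell(D)\ge\opt(\Pi)-\varepsilon$ such that the treewidth of $\Mo(D)$ is bounded by a constant depending only on $\Pi$.
\end{corollary}

\begin{proof}
Robertson and Seymour~\cite{RS86} showed that for every planar graph $J$ and every $m$ there is a $k$ such that each graph has $m$ vertex-disjoint $J$-minors or becomes $J$-minor-free by at most $k$ vertex deletions. Hence, for some constant $k$, each graph in $\Pi$ becomes a cactus by at most $k$ vertex deletions. By Lemma~\ref{lem:long}, each moralized graph in $\Pi$ lies in $\PT+2kv$. Apply Theorem~\ref{thm:apex} to this class, whose graphs have treewidth at most $2k+2$.
\end{proof}

\section{BNSL for Graph Classes Containing the Diamond}

A \emph{windmill} consists of disjoint three-vertex paths and one \emph{hub} that is adjacent to all their vertices. Thus, all its blocks are diamonds. Let $\Pi_W$ be the class of disjoint unions of windmills and isolated vertices. We show that no proper minor-closed class can compete with $\Pi_W$ efficiently.

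We first construct data whose log-likelihood counts covered triples. The idea of mixing parity-biased sample spaces is taken from Srebro~\cite{S03}. For a family $\Tr$ of three-element subsets of $N$, let $\cov(D)$ be the number of members of $\Tr$ covered by $D$.

\begin{lemma}\label{lem:data}
Fix $r\ge3$. Given $N$ and $\Tr$, one can compute in polynomial time a binary data set with $\mu$ rows and a number $\gamma\ge4$ such that
\[
\bigl|\ell(D)+\mu n\ln2-\gamma\cdot\cov(D)\bigr|\le\gamma/4
\]
for every DAG $D$ in which each vertex has fewer than $r$ parents.
\end{lemma}

\begin{proof}
\textit{Construction.} Let $s:=\lceil\log_2n\rceil$ and $d:=2rs$. Choose distinct elements $\xi_v\in\mathrm{GF}(2^s)$, and regard $c_v:=(1,\xi_v,\dots,\xi_v^{2r-1})$ as a vector in $\mathrm{GF}(2)^d$. By the Vandermonde determinant, any at most $2r$ of these vectors are linearly independent. Write $c_Y:=\sum_{v\in Y}c_v$.

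Each $z\in\mathrm{GF}(2)^d$ defines a row with entries $x_v=(-1)^{\langle c_v,z\rangle}$. A \emph{neutral batch} contains the row of every $z$ once. The \emph{batch of $T\in\Tr$} contains the row of every $z$ with $\langle c_T,z\rangle=0$ twice. Every batch has $2^d\le(2n)^{2r}$ rows.

Let $L:=\max(|\Tr|,16nr^9)$. Take the batch of every $T\in\Tr$ and $L-|\Tr|$ neutral batches, and repeat all rows $8L$ times. Thus, $\mu=8L^2\cdot2^d$. Set $\gamma:=\mu/(2L^2)\ge4$.

\textit{Correctness.} Let $1\le|Y|\le r$ and $\chi_Y(x):=\prod_{v\in Y}x_v$. We have $c_Y\neq0$, and $c_Y=c_T$ only if $Y=T$. Hence, $\chi_Y$ has mean $1$ on the batch of $Y$, if there is one, and mean $0$ on all other batches. By Fourier inversion, the empirical distribution of a set $X$ of at most $r$ columns is
\[
2^{-|X|}\bigl(1+u(x)\bigr),\qquad\text{where}\quad u:=\frac1L\sum_{T\in\Tr,\ T\subseteq X}\chi_T .
\]
Let $\tau(X)\le r^3$ be the number of summands. For uniform $x$, we have $\mathbb{E}[u]=0$ and $\mathbb{E}[u^2]=\tau(X)/L^2$, and $|X|\ln2-H(X)=\mathbb{E}[(1+u)\ln(1+u)]$. Since $|u|\le r^3/L\le1/2$, we also have $|(1+u)\ln(1+u)-u-u^2/2|\le|u|^3$. Consequently,
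\[
\Bigl|\,|X|\ln2-H(X)-\frac{\tau(X)}{2L^2}\Bigr|\le\frac{r^9}{L^3}.
\]
Apply this to the $2n$ sets $P_v$ and $P_v\cup\{v\}$, and note that $\sum_v\bigl(\tau(P_v\cup\{v\})-\tau(P_v)\bigr)=\cov(D)$. The total error in $\ell(D)$ is at most $2n\mu r^9/L^3=4n\gamma r^9/L\le\gamma/4$.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $r\ge4$. Given a binary data set, it is NP-hard to find a DAG $D$ such that $\Mo(D)$ has no $K_r$-minor and $\ell(D)\ge\opt(\Pi_W)-1$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets}~\cite{GJ79}. An instance consists of a universe $U$ of size $3q$ and three-element subsets $\{a_j,b_j,c_j\}$ for $j\in\{1,\dots,m\}$. It is a yes-instance if $q$ of these sets partition $U$. We use the theorem of Mader~\cite{M67} that a simple $K_r$-minor-free graph on $\nu$ vertices has at most $2^r\nu$ edges.

\textit{Construction.} Choose a prime $p$ with $2^{r+1}m^2<p\le2^{r+2}m^2$. For each $z\in\mathbb{Z}_p^2$, create a \emph{copy} $\{u^z\mid u\in U\}$ of the universe. Add $mp$ hubs $h_{j,i}$ with $j\in\{1,\dots,m\}$ and $i\in\mathbb{Z}_p$. For $z=(\alpha,\beta)$, let $h(j,z):=h_{j,\alpha+j\beta}$. Since $p>m$, two hubs $h(j,z)$ and $h(j',z)$ with $j\neq j'$ determine $z$. For all $j$ and $z$, the family $\Tr$ contains the two triples
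\[
\{h(j,z),a_j^z,b_j^z\}\qquad\text{and}\qquad\{h(j,z),a_j^z,c_j^z\}.
\]
We apply Lemma~\ref{lem:data} to $\Tr$ and set $t:=2qp^2$.

\textit{Intuition.} Using an element for two sets creates a path between two hubs. Different copies create such paths between different pairs of hubs. A network that excludes a minor can therefore reuse elements in only a small fraction of the copies.

\textit{Correctness.} Let $D$ be a DAG as in the statement. Each set $P_v\cup\{v\}$ is a clique of $\Mo(D)$, so Lemma~\ref{lem:data} applies to $D$. We show that an exact cover exists if and only if $\cov(D)\ge t$.

$(\Rightarrow)$ Consider an exact cover. For each of its indices $j$ and each $z$, give $a_j^z$ the parent $h(j,z)$, and give both $b_j^z$ and $c_j^z$ the parents $h(j,z)$ and $a_j^z$. The resulting DAG covers $t$ triples, and its moralized graph lies in $\Pi_W$. Lemma~\ref{lem:data} yields $\gamma(\cov(D)+1/4)\ge\gamma(t-1/4)-1$. Hence, $\cov(D)\ge t-3/4$, and $\cov(D)\ge t$ by integrality.

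$(\Leftarrow)$ Suppose that there is no exact cover. Call a copy $z$ \emph{bad} if some vertex $u^z$ lies in covered triples of two indices $j\neq j'$. Then $(h(j,z),u^z,h(j',z))$ is a path in $\Mo(D)$. Select one such path for each bad copy. These paths have distinct middle vertices and distinct pairs of ends. Contracting one edge of each path gives, as a minor, a simple graph on the hubs with one edge per bad copy. Thus, at most $2^rmp$ copies are bad. Each of them contributes at most $2m$ covered triples.

Now consider a copy that is not bad. Suppose that both triples are covered for $x$ indices and exactly one triple is covered for $y$ indices. Different indices use disjoint elements, so $3x+2y\le3q$, and thus $2x+y\le2q-y/3$. The value $2q$ would require $y=0$ and $x=q$, which describes an exact cover. Hence, $2x+y\le2q-1$. Altogether,
\[
\cov(D)\le(2q-1)p^2+2^{r+1}m^2p<t.\qedhere
\]
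\end{proof}

We can now prove the main result. The assumption that $\Pi$ is proper is necessary, since an acyclic tournament always maximizes the likelihood.

\begin{theorem}\label{thm:dichotomy}
Let $\Pi$ be a proper addable graph class. If $\Pi$ excludes the diamond, then \textsc{$\Pi$-Likelihood BNSL} can be solved in polynomial time. Otherwise, it is NP-hard, even for binary data and $\varepsilon=1$.
\end{theorem}

\begin{proof}
Suppose that $\Pi$ excludes the diamond. Then it consists of cacti. If it also excludes the triangle, it is the class of forests, and the Chow--Liu algorithm applies. Otherwise, it contains $\PT$, and Corollary~\ref{cor:cactus} applies.

Suppose that $\Pi$ contains the diamond. Then $\Pi_W\subseteq\Pi$, so $\opt(\Pi)\ge\opt(\Pi_W)$. Being proper and minor-closed, $\Pi$ excludes $K_r$ as a minor for some $r\ge4$. Hence, Theorem~\ref{thm:hard} applies.
\end{proof}

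\section{BNSL with Bounded Feedback Edge Set}

We now consider arbitrary local scores. Like Gaspers et al.~\cite{GKLOS15}, we guess the large parent sets and finish with matroid intersection. In a polytree, this suffices because a graphic matroid excludes all cycles. In our setting, undirected cycles of arbitrary length are allowed, while directed cycles are not. We overcome this by showing that, in an optimal network, the long paths on cycles are determined by their endpoints.

We first remove ties. Give the ordered pairs $(u,v)$ distinct numbers $i(u,v)\in\{0,\dots,n^2-1\}$, and implicitly replace $f_v(P)$ by $2^{n^2}f_v(P)+\sum_{u\in P}2^{i(u,v)}$. Now distinct arc sets have distinct scores. The unique optimal solution $D^*$ is also optimal for the original scores.

\subsection{Fixed Vertices and Free Vertices}

The \emph{excess} of a DAG is $\sum_v\max(0,|P_v|-1)$.

\begin{lemma}\label{lem:excess}
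The excess of a DAG $D$ is at most $\fen(\Mo(D))$.
\end{lemma}

\begin{proof}
Consider the subgraphs of $\Mo(D)$ induced by the prefixes of a topological ordering. Suppose that the next vertex $v$ has $a$ earlier neighbors, lying in $b$ components. Adding $v$ raises the feedback edge number by $a-b$. The clique $P_v$ lies within one component, so $a-b\ge\max(0,|P_v|-1)$.
\end{proof}

Call a vertex of $D^*$ \emph{heavy} if it has at least two parents. Let $K$ consist of the heavy vertices and their ancestors. The set $X\subseteq K$ of \emph{fixed} vertices consists of the heavy vertices, their parents, and all vertices with at least two children in $K$. The arcs of $D^*$ into $X$ are the \emph{fixed arcs}. The vertices outside $X$ are \emph{free}. A \emph{terminal} is a free vertex that is the tail of a fixed arc.

\begin{lemma}\label{lem:fixed}
There are at most $5k$ fixed vertices and at most $6k$ fixed arcs.
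\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excess}, there are at most $k$ heavy vertices, and they have at most $2k$ parents. The DAG $D^*[K]$ has at most $|K|+k$ arcs, and all its sinks are heavy. Hence, at most $2k$ of its vertices have out-degree at least two. Finally, there are at most $|X|+k$ arcs into $X$.
\end{proof}

Suppose for now that $X$ and the fixed arcs are known. Each free vertex $v$ has at most one parent. We represent the empty parent set by a new private parent $v^\circ$. The vertices in $X$ and the new vertices are called \emph{roots}. The \emph{options} are the arcs $(u,v)$ with $v$ free and $u\in(N\setminus\{v\})\cup\{v^\circ\}$. The \emph{cost} $c(u,v)\ge0$ of an option is a sufficiently large common constant minus the corresponding local score.

A \emph{branching} is a set $F$ of options that enters every free vertex exactly once and has no directed cycle. Distinct branchings have distinct costs. Each terminal $t$ is reached in $F$ by a unique path from a root $r_F(t)$. We call it the \emph{path of $t$}.

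Let $G_X$ be the moralized graph of the fixed arcs alone, and let $G(F)$ be the multigraph obtained by adding the arcs of $F$ as edges. Its vertex set is $N$ together with all new vertices. The new vertices have degree at most one and so lie on no cycle. We call $F$ \emph{feasible} if $F$ and the fixed arcs form a DAG and $\fen(G(F))\le k$. In this case, $G(F)$ is the moralized graph of that DAG. The branching $F^*$ given by $D^*$ is thus the unique feasible branching of minimum cost.

In $F^*$, the paths of distinct terminals share no free vertex. Indeed, their free vertices lie in $K$, and every free vertex of $K$ has exactly one child in $K$.

To test feasibility, we shortcut the paths. The graph $R(F)$ has the roots and terminals as vertices. It contains the edges of $G_X$ and a \emph{link} from $r_F(t)$ to $t$ for each terminal $t$. Directed paths in $R(F)$ use fixed arcs and links; components and cycles refer to the undirected multigraph.

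\begin{lemma}\label{lem:short}
If $R(F)$ has no directed cycle and at most as many components as $R(F^*)$, then the branching $F$ is feasible.
\end{lemma}

\begin{proof}
A directed cycle formed by $F$ and the fixed arcs must use a fixed arc. Each of its maximal subpaths in $F$ leads from a root to a terminal. It thus yields a directed cycle in $R(F)$.

Contracting $F$ in $G(F)$ gives the same graph as contracting the links in $R(F)$. Hence, $G(F)$ and $R(F)$ have equally many components. The numbers of vertices and edges of $G(F)$ do not depend on $F$. Therefore, $\fen(G(F))\le\fen(G(F^*))\le k$.
\end{proof}

\subsection{Finding the Paths on Cycles}

We use the dual solution of the minimum-cost arborescence problem~\cite{E67,F74}. An option \emph{enters} a set $C$ if its head is in $C$ and its tail is not. For a family $\La$ of sets of free vertices and numbers $y_C\ge0$, the \emph{reduced cost} of an option $e$ is
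\[
\bar c(e):=c(e)-\sum_{C\in\La:\ e\text{ enters }C}y_C.
\]
The option is \emph{tight} if $\bar c(e)=0$.

We start with the family of all singletons and $y=0$. While some free vertex cannot be reached from a root by tight options, we take a strong component $C$ of the tight options that consists of free vertices and is entered by no tight option. We add $C$ to $\La$ and raise $y_C$ until an option entering $C$ becomes tight.

Tight options stay tight, so this takes polynomial time and strong components only merge. Consequently, $\La$ is laminar, and every $C\in\La$ is strongly connected by tight options inside $C$. In the end, $\bar c\ge0$ and all free vertices can be reached from roots by tight options. Let $\operatorname{in}_F(C)$ be the number of arcs of $F$ entering $C$. Every branching $F$ satisfies $\operatorname{in}_F(C)\ge1$ and
\begin{equation}\label{eq:cost}
c(F)=\bar c(F)+\sum_{C\in\La}y_C\cdot\operatorname{in}_F(C).
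\end{equation}

A \emph{partial branching} is a set of options with distinct heads in which every head can be reached from a root. Its heads and all roots are called \emph{reached}. A set in $\La$ is \emph{mixed} if it contains both reached and unreached vertices. An option is \emph{fresh} if its tail is reached and the sets of $\La$ that it enters contain no reached vertex. In particular, a fresh option has an unreached head and enters no set that was entered before.

\begin{lemma}\label{lem:grow}
Consider a partial branching $F_0$.
\begin{enumerate}
\item[a)] Every mixed set contains both ends of a fresh tight option.
\item[b)] $F_0$ can be extended to a branching by successively adding fresh tight options.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $C$ be a minimal mixed set contained in the given one. Some tight option inside $C$ leads from a reached to an unreached vertex. By laminarity, each set that it enters is a proper subset of $C$. Such a set contains the unreached head and is not mixed. Hence, the option is fresh.

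b) If some set is mixed, use a). Otherwise, every option from a reached to an unreached vertex is fresh. One such option is tight, unless all vertices are reached.
\end{proof}

For a root $s$ and a free vertex $t$, let $\dist(s,t)$ be the least reduced cost of a path of options from $s$ to $t$. Such a path is \emph{canonical} if it has reduced cost $\dist(s,t)$ and enters each set of $\La$ at most once.

\begin{lemma}\label{lem:path}
Let $s$ be a root and let $t$ be a free vertex.
\begin{enumerate}
\item[a)] Let $F_0$ be a partial branching that does not reach $t$. Then, there is a path $Q$ to $t$ with $\bar c(Q)\le\dist(s,t)$ that starts in $s$ or in a head of $F_0$, and whose arcs are fresh when added to $F_0$ in order.
\item[b)] There is exactly one canonical path from $s$ to $t$, and it can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Fix a path $P$ from $s$ to $t$ with $\bar c(P)=\dist(s,t)$. We extend $F_0$ until $t$ is reached. If some set is mixed, we add an option from Lemma~\ref{lem:grow}\,a). Otherwise, we add the arc of $P$ that leaves the last reached vertex of $P$.

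Each added option is fresh, and its tail is $s$ or a free vertex. The total reduced cost of these options is at most $\bar c(P)$. Let $Q$ be the maximal path of added options that ends in $t$. Omitting the other added options only shrinks the set of reached vertices, so the arcs of $Q$ remain fresh.

b) For $F_0=\emptyset$, this procedure computes a canonical path. By Lemma~\ref{lem:grow}\,b), each canonical path from $s$ to $t$ extends to a branching that enters every set of $\La$ exactly once. By~\eqref{eq:cost}, this branching has cost $\dist(s,t)+\sum_Cy_C$. Only one branching has this cost, and it contains only one path from a root to $t$.
\end{proof}

We call a terminal \emph{cyclic} if its link lies on a cycle of $R(F^*)$.

\begin{proposition}\label{prop:canonical}
In $F^*$, the path of every cyclic terminal is canonical.
\end{proposition}

\begin{proof}
Let $t$ be cyclic and $s:=r_{F^*}(t)$. Let $Z$ consist of $t$ and all vertices reachable from $t$ by directed paths in $R(F^*)$. By acyclicity, $s\notin Z$. Call a terminal $t'\neq t$ and its path in $F^*$ \emph{late} if $r_{F^*}(t')\in Z$, and \emph{early} otherwise.

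\textit{Intuition.} We replace the path of $t$ by a cheapest one. If the new path meets an early path, it may start there. If it meets a late path, it may take over the rest of that path. Neither step creates a directed cycle or a new component.

\textit{Construction.} Let $F_0$ be the union of the early paths. It does not reach $t$, so Lemma~\ref{lem:path}\,a) gives a path $Q$. Let $W$ be the union of the sets of $\La$ entered by $Q$. Then $W$ contains all heads of $Q$ and no head of $F_0$. We build a branching $F'$ in four steps.
\begin{enumerate}
\item Start with $F_0\cup Q$.
\item Add fresh tight options inside the sets entered by $Q$ until all of $W$ is reached.
\item Of each late path, add the part after its last vertex in $W$, or the whole path if it avoids $W$.
\item Complete the branching by fresh tight options.
\end{enumerate}
Steps 2 and 4 are possible by Lemma~\ref{lem:grow}. Step 3 adds only unreached heads, since the paths in $F^*$ share no free vertex.

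\textit{Cost.} Each arc of $F'$ is tight, lies on $Q$, or lies on an early or late path. The path of $t$ in $F^*$ has reduced cost at least $\dist(s,t)\ge\bar c(Q)$. Hence, $\bar c(F')\le\bar c(F^*)$. Now let $C\in\La$.

\textbf{Case 1: $C\subseteq W$.} The arcs of $F_0$ and of Step 3 have their heads outside $W$. Thus, only fresh options enter $C$, and $\operatorname{in}_{F'}(C)=1$.

\textbf{Case 2: $C\not\subseteq W$.} No arc of $Q$ enters $C$. No arc of Step 2 does either, since by laminarity $C$ would then be contained in a set entered by $Q$. Thus, $C$ is entered only by arcs of $F^*$, or only by one fresh option of Step 4.

In both cases, $\operatorname{in}_{F'}(C)\le\operatorname{in}_{F^*}(C)$. By~\eqref{eq:cost}, we obtain $c(F')\le c(F^*)$.

\textit{Feasibility.} All vertices of $W$ have the same root $s'$ in $F'$. It is $s$ or the root of an early path, so $s'\notin Z$. Early terminals keep their roots. Hence, $R(F')$ arises from $R(F^*)$ by moving the tails of the links of $t$ and of some late terminals to $s'$. The moved links enter $Z$, and no arc leaves $Z$. Thus, $R(F')$ has no directed cycle.

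Next, every vertex of $Z$ is connected to $s'$ in $R(F')$. To see this, follow a directed path from $t$ in $R(F^*)$. The vertex $t$ is now adjacent to $s'$, and each subsequent vertex keeps its arc of this path or is now adjacent to $s'$. In particular, the two ends of every old late link are still connected.

The old link of $t$ lies on a cycle of $R(F^*)$. Every other edge of this cycle has its ends connected in $R(F')$, so $s$ and $t$ are still connected as well. Therefore, $R(F')$ has at most as many components as $R(F^*)$. By Lemma~\ref{lem:short}, $F'$ is feasible.

Since $F^*$ is the unique optimum, $F'=F^*$. The path of $t$ in $F^*$ contains no head of $F_0$. Hence, $Q$ starts in $s$ and equals this path. By Lemma~\ref{lem:path}\,a), it is canonical.
\end{proof}

\subsection{An XP-time Algorithm for $(\Pi_F+e)$-Moral BNSL}

\begin{theorem}\label{thm:fes}
\textsc{$(\Pi_F+e)$-Moral BNSL} can be solved in $n^{\Oh(k)}\cdot|I|^{\Oh(1)}$ time.
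\end{theorem}

\begin{proof}
\textit{Algorithm.} Iterate over all choices of the fixed vertices, the fixed arcs, the cyclic terminals, and their roots. For each choice, compute $\La$ and $y$, and let $B$ be the union of the canonical paths to the cyclic terminals. Discard the choice if two arcs of $B$ have the same head.

Consider two matroids on the options whose head is not a head of $B$. In the first, a set is independent if its heads are distinct. In the second, a set $J$ is independent if no cycle of the multigraph formed by $G_X$, $B$, and $J$ uses an edge of $J$. This is a contraction of a graphic matroid.

Compute a cheapest common independent set $J$ that enters every remaining free vertex, if there is one. The fixed arcs, $B$, and $J$ form a candidate network, from which we delete the new vertices. Return the best candidate that is a DAG and satisfies the bound $k$.

\textit{Running Time.} By Lemma~\ref{lem:fixed}, there are $n^{\Oh(k)}$ choices. Canonical paths are computed in polynomial time by Lemma~\ref{lem:path}\,b). A cheapest common independent set of prescribed size in two matroids can also be found in polynomial time~\cite{F81}.

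\textit{Correctness.} Consider the choice that agrees with $D^*$. By Proposition~\ref{prop:canonical}, $B$ is the union of the paths of the cyclic terminals in $F^*$.

Let $e\in F^*\setminus B$. The subtree of $F^*$ below $e$ contains at most one terminal. If it contains none, then $e$ is a bridge of $G(F^*)$. If it contains a terminal $t$, then $t$ is not cyclic. The link of $t$ is thus a bridge of $R(F^*)$, and $e$ is again a bridge of $G(F^*)$. Hence, $F^*\setminus B$ is a common independent set. It follows that $J$ exists and $c(B\cup J)\le c(F^*)$.

All cycles of $G(B\cup J)$ consist of edges of $G_X$ and $B$. Therefore, a directed cycle of the candidate would be a directed cycle of $D^*$, and $\fen(G(B\cup J))\le\fen(G(F^*))\le k$. So the candidate is feasible and thus optimal.
\end{proof}

The bound on the feedback edge number was used for two purposes only: to bound the excess of $D^*$ and to test feasibility. All networks compared with $D^*$ in the proofs have the same heavy vertices with the same parent sets. Testing the excess instead of the feedback edge number therefore gives the following.

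\begin{corollary}
A DAG of maximum score among all DAGs of excess at most $k$ can be computed in $n^{\Oh(k)}\cdot|I|^{\Oh(1)}$ time.
\end{corollary}

\section{Conclusion}

Unless $\text{P}=\text{NP}$, the cacti form the largest proper addable class of moralized graphs for which the likelihood can be maximized efficiently. For arbitrary scores, any constant number of edges beyond a forest can be handled in polynomial time.

Our classification does not cover all minor-closed classes. Corollary~\ref{cor:improper} and Theorem~\ref{thm:hard} leave open the classes that contain all disjoint unions of diamonds but not all of $\Pi_W$. Is \textsc{$\Pi$-Likelihood BNSL} NP-hard for each of them? Moreover, for penalized scores such as BIC, our cactus algorithm is optimal only among decomposable networks, because Lemma~\ref{lem:monotone} fails for these scores.

We did not optimize the running time of the cactus algorithm. It would be interesting to find a direct algorithm that avoids general matroid parity, and to measure how much cacti improve on Chow--Liu trees on real data.

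\end{document}
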